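\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\otyp}{\mathsf{o}}
\newcommand{\ord}{\mathsf{ord}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}[1]{\llbracket#1\rrbracket}
\newcommand{\letin}[3]{\mathsf{let}\ #1=#2\ \mathsf{in}\ #3}

\title{Counting Exponentials Step by Step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The output of a simply typed program can be larger than its input by a tower of exponentials.
We ask how high this tower is for a given program.
For safe programs of every order, and for all compositions of MSO transductions and unfoldings, we give a complete answer:
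the largest output on inputs of size at most $i$ is either bounded, or lies between $\exp_k(i/c)$ and $\exp_k(i^c)$, and the height $k$ can be computed.
There are thus no intermediate growth rates at any height.
The algorithm removes one unfolding at a time, replacing one question about growth by two simpler ones.

For unsafe programs we settle the highest level only.
A program of order $n$ grows either at least as $\exp_{n+1}(i/c)$ or at most as $\exp_n(i^c)$, and one can decide which.
Finally, we show that on a finer scale the growth rates of simply typed functions are not well-founded.
\end{abstract}

\section{Introduction}

Higher-order recursion schemes model the control flow of programs that pass functions as arguments.
All regular properties of the trees they generate are decidable~\cite{Ong}, and so are some properties that involve counting, such as simultaneous unboundedness~\cite{diagonal}.
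Exact comparisons are out of reach, since equality of the generated trees is undecidable~\cite{XiaoSun}.
Between these two extremes lies a basic quantitative question: how fast does the output of a higher-order program grow with its input?

The order of the program gives an upper bound, a tower of exponentials, but most programs stay far below it.
The actual growth is understood at the bottom of the scale.
For top-down tree transducers it is either polynomial or exponential, and the two cases can be told apart~\cite{AhoUllman,Drewes}.
Linear size increase is decidable for macro tree transducers~\cite{EM} and for their compositions~\cite{EIM}.
Gallot, Lhote, and Nguy\~{\^e}n~\cite{GLN} compute polynomial growth rates of MSO set queries and of several classes of transducers.
At arbitrary order, type systems estimate the size of the output up to a tower of exponentials~\cite{counting}.
This is enough to decide finiteness, but it says nothing about the height of the tower.

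In this paper we determine that height for all \emph{pipelines}, that is, compositions of MSO transductions and unfoldings (Theorem~\ref{thm:pipelines}).
Pipelines include the safe higher-order transducers of every order and all compositions of macro tree transducers.
We prove that the growth of a pipeline is either bounded or of the form $\exp_k(i^{\Theta(1)})$, with a computable $k$.
In particular, rates such as $i^{\log i}$ or $2^{2^{\sqrt i}}$ never occur, and for every $k$ it is decidable whether the size increase is at most $k$-fold exponential.
The result holds not only for the size of the output, but for every quantity of the form ``the largest set of nodes satisfying a given MSO formula''.

Without the safety restriction we fall short of such a classification.
We prove the gap just below the worst case, at every order, and we show how to decide on which side of it a given program lies (Theorem~\ref{thm:gap}).
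We also show that no well-ordered scale can describe the growth of unsafe programs up to constant factors:
there is a $\lambda$-definable function $F$ such that each of $F(2,\cdot),F(3,\cdot),\dots$ grows strictly more slowly than the previous one (Theorem~\ref{thm:descending}).

The idea of lowering the order by one, replacing ground arguments by finite declarations, comes from Parys~\cite{nonempty,step}.
Those transformations are meant to preserve a yes-or-no answer.
Ours produce two objects of lower order, which serve as the base and as the exponent of the original quantity.
The estimate behind this goes back to the theory of ambiguous automata~\cite{WeberSeidl}: a graph can have many paths only if it is large or has many doublings in series.

\section{Preliminaries}

Let $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$.
A function $G\colon\Nat\to\Nat$ has \emph{level} $-1$ if it is bounded.
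It has \emph{level} $k\geq 0$ if, for some constant $c$ and all sufficiently large $i$,
\[\exp_k(i/c)\leq G(i)\leq\exp_k(i^c).\]
We repeatedly use the fact that the functions bounded by $\exp_k(i^{O(1)})$ are closed under sums and products.

\paragraph{Pipelines.}
Trees are finite, ranked, and ordered, and $|t|$ is the number of nodes of $t$.
A \emph{term graph} is a finite rooted acyclic graph in which a node whose label has rank $r$ has $r$ ordered outgoing edges; parallel edges are allowed.
Its \emph{unfolding} is the tree of paths starting in the root.

We use MSO transductions with copying and parameters~\cite{CE}.
Such a transduction assigns finitely many outputs to every input.
Each node of an output is one of at most $m$ copies of a node of the input, called its \emph{origin}, where $m$ depends only on the transduction.
We need three standard facts, all of them effective.
\begin{itemize}
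\item MSO transductions are closed under composition.
\item An MSO formula about the output can be translated into an MSO formula about the input and the parameters.
\item On trees, MSO formulae are equivalent to nondeterministic top-down tree automata.
\end{itemize}

A \emph{stage} is an MSO transduction from trees to term graphs, followed by unfolding.
A \emph{pipeline} $\Pi$ is a composition of zero or more stages, and $\Pi(t)$ is its set of outputs on $t$.
For an MSO formula $\varphi(X)$ we define the \emph{growth function}
\[G_{\Pi,\varphi}(i)=\max\bigl(\{0\}\cup\{|X| : |t|\leq i,\ T\in\Pi(t),\ T\models\varphi(X)\}\bigr).\]
Suitable formulae give the size of the output, its height, or the number of occurrences of a symbol.

Safe higher-order transducers are compositions of macro tree transducers~\cite{EV88}.
These decompose further into top-down transducers, substitution maps, and resolution of nondeterministic choices~\cite{EV85}, and each of those is a stage (see~\cite{BE}).
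We use these facts only to interpret our results.

\paragraph{Programs.}
Simple types are built from $\otyp$ using $\to$, with $\ord(\otyp)=0$ and $\ord(\alpha\to\beta)=\max(\ord(\alpha)+1,\ord(\beta))$.
Since we care only about sizes, we interpret $\otyp$ as $\Nat\cup\{-\infty\}$.
\emph{Terms} are simply typed $\lambda$-terms with ground constants $0,1,-\infty$ and with the constructs
\[M+N,\qquad M\vee N,\qquad \letin{z}{M}{N},\]
in which $M$, $N$, and $z$ are ground.
Here $\vee$ denotes maximum.
A program that builds trees is measured by reading a constructor $a(x_1,\dots,x_r)$ as $1+x_1+\dots+x_r$, a nondeterministic choice as $\vee$, and failure as $-\infty$.

We assume that \emph{every ground argument is a bound variable}.
This can be ensured, without changing values or increasing orders, by replacing $K\,L$ with $\lambda\vec x.\,\letin{z}{L}{K\,z\,\vec x}$.
The assumption is preserved by $\beta$-reduction, which does not touch $\mathsf{let}$.
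We write $z$ for ground variables and $y$ for the others.

A \emph{program} $\Pp$ consists of a ranked input alphabet, finitely many typed nonterminals, a starting nonterminal $X_0$ of type $\otyp$, and rules.
For every nonterminal $X$ and every input letter $a$ of rank $r$, the rule is a closed term $R_{X,a}$ of the same type as $X$.
It may use additional constants $Y^j$, for nonterminals $Y$ and $1\leq j\leq r$.
For $t=a(t_1,\dots,t_r)$, the term $X[t]$ is $R_{X,a}$ with every $Y^j$ replaced by $Y[t_j]$.
We write $\Pp(t)$ for the value of $X_0[t]$, and we put
\[G_\Pp(i)=\max\bigl(\{0\}\cup\{\Pp(t):|t|\leq i\}\bigr).\]
The \emph{order} of $\Pp$ is the greatest order of the type of a subterm of a rule.
Thus top-down transducers have order $0$, and macro tree transducers have order $1$.
No safety condition is imposed.

\section{Transformation of pipelines}\label{sec:pipelines}

This section proves our main theorem.

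\begin{theorem}\label{thm:pipelines}
For every pipeline $\Pi$ and every MSO formula $\varphi(X)$, the function $G_{\Pi,\varphi}$ has a level.
This level is at most the number of stages of $\Pi$, and it can be computed from $\Pi$ and $\varphi$.
\end{theorem}

\paragraph{Intuitions.}
Consider the last stage, which unfolds a graph.
In an optimal choice of $X$, copies of the same node of the graph that are visited in the same state of the automaton for $\varphi$ can be treated in the same way.
The size of $X$ is then a number of paths in a graph.
This number is at least $\max(s/2,2^d)$ and at most $s^{O(d+1)}$, where $s$ counts the relevant nodes and $d$ counts doublings in series.
The two bounds are far apart, but they have the same level.
Moreover, $s$ and $d$ are again sizes of MSO-definable sets, one stage earlier.

\paragraph{Counting paths.}
A \emph{counting graph} is a finite rooted acyclic graph, possibly with parallel edges, in which some nodes are \emph{marked}, every node is reachable from the root, and every node can reach a marked node.
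A node is \emph{branching} if it has at least two outgoing edges; these edges are then called branching as well.
A \emph{doubling chain} is a set of nodes $\{y_1,\dots,y_d\}$ such that, with $y_0$ the root, there are at least two paths from $y_{j-1}$ to $y_j$ for every $j\in\{1,\dots,d\}$.

\begin{lemma}\label{lem:paths}
Take a counting graph of outdegree at most $\rho$, where $\rho\geq1$.
Let $v$ be the number of paths from the root to marked nodes, $s$ the number of nodes that are marked or branching, and $d$ the greatest size of a doubling chain.
Then
\[s\leq 2v,\qquad 2^d\leq v,\qquad v\leq(\rho s+1)^{2d+2}.\]
\end{lemma}

\begin{proof}
The unfolding has $v$ marked nodes, and all its leaves are marked, so it has fewer than $v$ branching nodes.
Every node of the graph has a copy in the unfolding, which gives the first inequality.
For the second one, choose independently one of two paths in each link of a chain, and then continue to a marked node.

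For the third inequality, fix a path $\pi$ from the root $w_0$ to a marked node.
As long as $\pi$ has a branching edge after $w_{j-1}$, let $f_j$ be the last such edge whose source is reached from $w_{j-1}$ by exactly one path of the graph, and let $w_j$ be the target of $f_j$.
The edge $f_j$ exists, because the first branching edge after $w_{j-1}$ qualifies.
We obtain edges $f_1,\dots,f_r$.
Together with the last node of $\pi$ they determine $\pi$: the part from $w_{j-1}$ to the source of $f_j$ is unique, and there is no choice after $w_r$.

For $1\leq j<r$, the edge $f_{j+1}$ comes later than $f_j$, so it did not qualify in step $j$.
Hence there are at least two paths from $w_{j-1}$ to $w_{j+1}$.
It follows that $\{w_2,w_4,\dots\}$ is a doubling chain, and thus $r\leq 2d+1$.
There are at most $\rho s$ branching edges and at most $s$ marked nodes, so $v\leq s\cdot(\rho s+1)^{2d+1}$.
\end{proof}

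\paragraph{Removing a stage.}

\begin{lemma}\label{lem:stage}
Let $\Pi$ be a pipeline $\Pi'$ followed by one more stage, and let $G=G_{\Pi,\varphi}$.
One can compute formulae $\varphi_S,\varphi_D$ and a constant $c$ such that the functions $S=G_{\Pi',\varphi_S}$ and $D=G_{\Pi',\varphi_D}$ satisfy, at every argument,
\[S\leq 2G,\qquad 2^D\leq\max(G,1),\qquad G\leq(cS+1)^{cD+2}.\]
\end{lemma}

\begin{proof}
Take a top-down automaton with one initial state $q_0$ that accepts the pairs $(T,X)$ with $T\models\varphi(X)$.
Its transitions have the form $(q,a,b,q_1,\dots,q_r)$, where the bit $b$ says whether the current node belongs to $X$.

Let $H$ be a term graph.
A \emph{policy} on $H$ is a set of pairs (node, state) that contains (root, $q_0$), together with a choice, for each of its elements $(u,q)$, of a transition $(q,a,b,q_1,\dots,q_r)$ in which $a$ is the label of $u$.
We require that $(u_j,q_j)$ belongs to the set, where $u_j$ is the $j$-th successor of $u$.
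A policy is itself a graph, with edges from $(u,q)$ to the pairs $(u_j,q_j)$; we mark $(u,q)$ if $b=1$.
Unfolding it gives an accepting run on the unfolding of $H$, and the size of the corresponding set $X$ is the number of paths from the root to marked nodes.

Conversely, a largest $X$ is obtained from a policy.
Indeed, let $\mu(u,q)$ be the greatest number of nodes selected by a run from $q$ on the unfolding of $H$ at $u$, if such a run exists.
Then $\mu(u,q)$ is the maximum of $b+\sum_j\mu(u_j,q_j)$ over the transitions for which this sum is defined, and we choose a transition that attains the maximum.

Now consider the following MSO transduction.
It applies the transduction of the last stage and guesses a policy.
It checks that some marked node is reachable from the root, and it keeps only the nodes lying on paths from the root to marked nodes.
Its outputs are counting graphs of outdegree at most some constant $\rho$.
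By the above, $G(i)$ is the greatest value of $v$ among the counting graphs obtained from trees in $\Pi'(t)$ with $|t|\leq i$, or $0$ if there are none.

The set of marked or branching nodes is MSO-definable, and so is the property of being a doubling chain.
For the latter, note that there are two paths from $y$ to $y'$ if and only if some node reachable from $y$ has two outgoing edges from whose targets $y'$ is reachable.
Let $\varphi_S(X)$ say that $X$ is the set of origins of the marked or branching nodes of some output.
Let $\varphi_D(X)$ say that $X$ is the set of origins of a doubling chain in some output.
Passing to origins does not enlarge a set, and it shrinks the set at most $m$ times, where $m$ is the number of copies.
The inequalities now follow from Lemma~\ref{lem:paths}, with $c=\max(\rho,2)\cdot m$.
\end{proof}

\begin{lemma}\label{lem:base}
If $\Pi$ has no stages, then $G_{\Pi,\varphi}$ has level $-1$ or $0$, and one can decide which.
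\end{lemma}

\begin{proof}
Clearly $G_{\Pi,\varphi}(i)\leq i$.
Let the automaton for $\varphi$ have $h$ states, and let $\rho\geq 1$ bound the ranks.
It is decidable whether the automaton accepts some $(t,X)$ with $|X|>(\rho+1)^h$.
If it does not, the level is $-1$.

Otherwise, define the weight of a node of $t$ as the number of elements of $X$ in its subtree.
Walk from the root, always to a heaviest child, until the weight is $1$.
In each step the weight is divided by at most $\rho+1$, so we see more than $h$ different weights.
Thus two nodes of this branch have different weights but the same state in an accepting run.
The context between them contains an element of $X$.
Repeating this context gives $G_{\Pi,\varphi}(i)\geq i/c$ for some $c$ and all large $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pipelines}]
We use induction on the number of stages, starting from Lemma~\ref{lem:base}.
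In the induction step, compute the levels $k_S$ and $k_D$ of the functions $S$ and $D$ from Lemma~\ref{lem:stage}.

If $k_D=-1$, then $G$ lies between $S/2$ and a polynomial in $S$, so it has level $k_S$.
Otherwise let $k=\max(k_S,k_D+1)\geq1$.
The inequalities $G\geq S/2$ and $G\geq 2^D$, valid for large arguments, give the lower bound required for level $k$.
For the upper bound we have $\log G\leq(cD+2)\log(cS+1)$, and both factors are bounded by $\exp_{k-1}(i^{O(1)})$.
Hence $G$ has level $k$.
\end{proof}

The values of a growth function are attained by actual outputs, so the theorem also restricts the possible gaps in a language.

\begin{corollary}
Suppose that the set $\{|X| : T\in\Pi(t)\text{ for some }t,\ T\models\varphi(X)\}$ is infinite.
Then there are $k$ and $c$ such that, for every sufficiently large $x$, this set has an element between $\exp_k(x)$ and $\exp_k(x^c)$.
\end{corollary}

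\begin{proof}
The growth function has some level $k\geq0$, with a constant $c_0$.
Take its value at $i=\lceil c_0x\rceil$, and put $c=c_0+1$.
\end{proof}

This applies to the lengths of words in every infinite safe higher-order language, because such languages are frontiers of ranges of compositions of macro tree transducers~\cite{Damm,IM}.

\section{Transformation of programs}\label{sec:programs}

The argument above uses MSO logic on the intermediate graphs, and this is not available for unsafe programs.
We therefore work with the rules directly.

\begin{theorem}\label{thm:gap}
For every program $\Pp$ of order $n$ there is a constant $c$ such that, for all large $i$, we have $G_\Pp(i)\leq\exp_{n+1}(ci)$.
Moreover, for a suitable $c$, one of the following holds for all large $i$:
\[G_\Pp(i)\geq\exp_{n+1}(i/c),\qquad\text{or}\qquad G_\Pp(i)\leq\exp_n(i^c).\]
It is decidable which one.
\end{theorem}

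The theorem follows by iterating the next one.

\begin{theorem}\label{thm:reduce}
From a program $\Pp$ of order $n\geq1$ one can compute programs $\Pp^\#$ and $\Pp^\dag$ of order at most $n-1$ such that, for every input $t$,
\begin{itemize}
\item if $\Pp(t)\leq1$, then $\Pp^\dag(t)=-\infty$, and
\item if $\Pp(t)\geq2$, then $\Pp^\dag(t)\geq1$ and $2^{\Pp^\dag(t)}\leq\Pp(t)\leq\Pp^\#(t)^{\Pp^\dag(t)}$.
\end{itemize}
\end{theorem}

\paragraph{Intuitions.}
A \emph{circuit} is a term built from $0,1,-\infty$ and ground variables by means of $+$, $\vee$, and $\mathsf{let}$.
Its size $|C|$ is the number of occurrences of constants and variables at its leaves.
The $\beta$-normal form of $X_0[t]$ is a closed circuit.
The program $\Pp^\#$ computes its size, and $\Pp^\dag$ counts its doublings in series.

In $\letin{z}{U}{T}$, the value of $U$ is multiplied by the number of uses of $z$ in $T$.
So the doublings found in $U$ should be added to those that lead to $z$ in $T$.
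In order to count the latter, we give the value $1$ to $z$, and we give the value $0$ to everything else that had a positive value.
We call this \emph{cooling}.
Ground variables then need only the three values $-\infty,0,1$, which can be stored in the names of nonterminals and variables.
This lowers the order.

In an unsafe program, a ground variable may be hidden inside a function argument at the moment of cooling.
For this reason every function argument is passed twice: as it is, and cooled.

\paragraph{Formal definition.}
We begin with $\Pp^\#$.
On types, let $\otyp^\#=\otyp$ and $(\otyp\to\beta)^\#=\beta^\#$, and let $(\alpha\to\beta)^\#=\alpha^\#\to\beta^\#$ for $\alpha\neq\otyp$.
On terms, the constants $0,1,-\infty$ and all ground variables become $1$, and
\begin{gather*}
(M+N)^\#=(M\vee N)^\#=(\letin{z}{M}{N})^\#=M^\#+N^\#,\\
(\lambda z.M)^\#=(M\,z)^\#=M^\#.
\end{gather*}
Nonterminals, as well as the remaining variables, abstractions, and applications, are kept, with their types changed.
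The program $\Pp^\#$ has the rules $R_{X,a}^\#$.

We now define $\Pp^\dag$.
A term of type $\alpha$ is translated to a family of terms of type $\alpha^\dag$, indexed by a finite set $I(\alpha)$:
\begin{align*}
I(\otyp)&=\{1,2,3\}, & \otyp^\dag&=\otyp,\\
I(\otyp\to\beta)&=\{-\infty,0,1\}\times I(\beta), & (\otyp\to\beta)^\dag&=\beta^\dag,\\
I(\alpha\to\beta)&=I(\beta), & (\alpha\to\beta)^\dag&=(\alpha^\dag)^{2|I(\alpha)|}\to\beta^\dag\qquad(\alpha\neq\otyp).
\end{align*}
Here $\gamma^\ell\to\delta$ abbreviates a type with $\ell$ arguments of type $\gamma$.
A ground term thus becomes a triple $(f,p,e)$.
The components $f$ and $p$ will be $0$ if the value is at least $0$ and at least $1$, respectively, and $-\infty$ otherwise.
The component $e$ counts doublings.
We put
\[\langle-\infty\rangle=(-\infty,-\infty,-\infty),\qquad\langle0\rangle=(0,-\infty,-\infty),\qquad\langle1\rangle=(0,0,-\infty).\]
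On triples, $\vee$ acts componentwise, and adding a single term means adding it to each component.

An \emph{environment} $\eta$ assigns a value in $\{-\infty,0,1\}$ to each free ground variable.
It also assigns a bit to each other free variable, and a bit $\eta(\one)$ to the constant $1$.
The \emph{cooled} environment $\eta^\circ$ is obtained by replacing every $1$ among the values of $\eta$ with $0$.
For every variable $y$ of a type $\alpha\neq\otyp$ we take two families of variables $y_0,y_1$ of type $\alpha^\dag$, indexed by $I(\alpha)$.
Likewise, for every nonterminal $Y$ we take two families of nonterminals $Y_0,Y_1$.
Abstraction over a family, and application to a family, list its members in a fixed order.

The family $\tr{M}_\eta$, with members $\tr{M}_{\eta,\iota}$, is defined by induction on $M$:
\begin{enumerate}
\item $\tr{-\infty}_\eta=\langle-\infty\rangle$, $\tr{0}_\eta=\langle0\rangle$, $\tr{1}_\eta=\langle\eta(\one)\rangle$, and $\tr{z}_\eta=\langle\eta(z)\rangle$;
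\item $\tr{y}_\eta=y_{\eta(y)}$ and $\tr{Y^j}_\eta=Y^j_{\eta(\one)}$;
\item $\tr{\lambda z.M}_{\eta,(x,\iota)}=\tr{M}_{\eta[z\mapsto x],\iota}$ and $\tr{M\,z}_{\eta,\iota}=\tr{M}_{\eta,(\eta(z),\iota)}$;
\item $\tr{\lambda y.M}_{\eta,\iota}=\lambda y_0\,y_1.\,\tr{M}_{\eta[y\mapsto1],\iota}$ and, for $N$ not ground, $\tr{M\,N}_{\eta,\iota}=\tr{M}_{\eta,\iota}\ \tr{N}_{\eta^\circ}\ \tr{N}_\eta$;
\item $\tr{M\vee N}_\eta=\tr{M}_\eta\vee\tr{N}_\eta$;
\item if $\tr{M}_\eta=(f,p,e)$ and $\tr{N}_\eta=(f',p',e')$, then
\[\tr{M+N}_\eta=\bigl(f+f',\ \ (p+f')\vee(f+p'),\ \ (e+f')\vee(f+e')\vee(1+p+p')\bigr);\]
\item if $\tr{U}_\eta=(f,p,e)$, $T_x=\tr{T}_{\eta[z\mapsto x]}$, and $\tr{T}_{\eta^\circ[z\mapsto1]}=(f^*,p^*,e^*)$, then
\[\tr{\letin{z}{U}{T}}_\eta=T_{-\infty}\vee(T_0+f)\vee(T_1+p)\vee\bigl(-\infty,-\infty,(p^*\vee e^*)+e\bigr).\]
\end{enumerate}
In $\Pp^\dag$, the rules for the family $Y_b$ and a letter $a$ are $\tr{R_{Y,a}}_{[\one\mapsto b]}$.
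The starting nonterminal is the third member of the family $(X_0)_1$.

By induction on types, both $\alpha^\#$ and $\alpha^\dag$ have order $\max(\ord(\alpha)-1,0)$.
Hence both programs have order at most $n-1$.
Finally, we restore in both of them our convention about ground arguments.

\begin{remark}
Hidden variables do require this care.
The transformation of parity schemes in the May 2021 version of~\cite{step} does not update their declarations, and as a result it can change the winner.
In the notation of that paper, take
\[\mathsf S\to\mathsf Y\,\mathsf S,\quad \mathsf Y\,z\to\langle\mathrm{Eve},2,\mathsf F\,(\mathsf G\,z)\rangle,\quad \mathsf F\,y\to\langle\mathrm{Eve},3,y\,\mathsf S\rangle,\quad \mathsf G\,z\,x\to z.\]
The generated tree is a single branch with priorities $2,3,2,3,\dots$, won by Adam.
In the transformed scheme, let Eve always declare $2$ for the argument of $\mathsf Y$.
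If Adam never objects, the greatest priority seen is $2$.
If he objects, the declaration for $z$ is shifted to $1$, and $\mathsf G\,z$ is translated with this declaration before priority $3$ is seen.
Eve then declares $2d$ for the argument of $y$ and $1$ for the first argument of $\mathsf G$, and she reaches $\top$.
So Eve wins.
The step that fails there is commutation with substitution.
We use no result of that paper.
\end{remark}

\section{Correctness}

We first show that both translations are invariant under $\beta$-reduction.
It then remains to analyze them on circuits.

\paragraph{Reduction.}

\begin{lemma}\label{lem:beta}
If $M$ reduces to $M'$, then $M^\#$ and $(M')^\#$ are $\beta$-equal, and so are the corresponding members of $\tr{M}_\eta$ and $\tr{M'}_\eta$.
\end{lemma}

\begin{proof}
Both translations are compositional, so it suffices to consider a redex.
For the first translation we have $(M[z'/z])^\#=M^\#$ and $(M[N/y])^\#=M^\#[N^\#/y]$, which gives the claim.

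For the second translation, a redex $(\lambda z.M)\,z'$ is translated to $\tr{M}_{\eta[z\mapsto\eta(z')]}$.
This equals $\tr{M[z'/z]}_\eta$, because cooling acts on $z$ and on $z'$ in the same way.

For a redex $(\lambda y.M)\,N$ we prove the following.
Suppose that, on $\one$ and on the free variables of $N$, an environment $\eta'$ agrees with $\eta$ (in which case let $b=1$) or with $\eta^\circ$ (in which case let $b=0$).
Then
\[\tr{M[N/y]}_{\eta'}=\tr{M}_{\eta'[y\mapsto b]}\bigl[\tr{N}_{\eta^\circ}/y_0,\ \tr{N}_\eta/y_1\bigr].\]
We use induction on $M$.
For $M=y$ the equality holds because $\tr{N}_{\eta'}$ depends only on the values of $\eta'$ on $\one$ and on the free variables of $N$.
Every clause of the definition passes to the subterms an environment obtained by possibly cooling, and possibly binding a fresh variable.
Binding a fresh variable preserves our assumption.
Cooling turns both cases into the case $b=0$, since $(\eta^\circ)^\circ=\eta^\circ$.
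This completes the induction.
Taking $\eta'=\eta$ and $b=1$, we see that the translation of the redex reduces to the translation of $M[N/y]$.
\end{proof}

\paragraph{Circuits.}
For a circuit $C$, let $\val_\eta(C)$ be its value when the constant $1$ is read as $\eta(\one)$ and every free variable $z$ is read as $\eta(z)$.
The members of $\tr{C}_\eta$ are closed ground terms, and we identify them with their values.

Consider triples $(f,p,e)$ with $f,p\in\{-\infty,0\}$ and $e\in\{-\infty,1,2,\dots\}$.
Such a triple is \emph{sound} for $v$ if
\[f=0\Rightarrow v\geq0,\qquad p=0\Rightarrow v\geq1,\qquad e\geq1\Rightarrow v\geq2^e.\]
It is \emph{complete} for $(v,s)$, where $s\geq 1$, if
\[v\geq0\Rightarrow f=0,\qquad v\geq1\Rightarrow p=0,\qquad v\geq2\Rightarrow(e\geq1\text{ and }v\leq s^e).\]
Soundness is preserved by $\vee$ and by increasing $v$.
Completeness is preserved by increasing the triple or $s$.

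\begin{lemma}\label{lem:circuit}
For every circuit $C$ and every environment $\eta$, the triple $\tr{C}_\eta$ is sound for $v=\val_\eta(C)$ and complete for $(v,|C|)$.
\end{lemma}

\begin{proof}
Induction on $C$, for all environments at once.
The cases of leaves and of $\vee$ are immediate.
In the remaining cases, let $E$ be the third component of $\tr{C}_\eta$.

Suppose that $C=C_1+C_2$, where the summands have values $v_1$ and $v_2$.
Soundness, and completeness of the first two components, can be read off Clause~6.
Let $v\geq2$.
Then $v_1,v_2\geq0$, so $E$ is at least the third component of each summand.
Either both values are positive, and then $E\geq1$ thanks to the term $1+p+p'$, or one of them is at least $2$, and then $E\geq 1$ by the induction hypothesis.
In both cases $v\leq|C_1|^E+|C_2|^E\leq|C|^E$.

Suppose now that $C=(\letin{z}{U}{T})$, and use the notation of Clause~7.
Let $u=\val_\eta(U)$, and let $g(x)$ be the value of $T$ under $\eta$ when $z$ has value $x$.
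The function $g$ is monotone, and $v=g(u)$.
Let also $m=\val_{\eta^\circ[z\mapsto1]}(T)$.

Expand all the $\mathsf{let}$ constructs inside $T$.
A \emph{selection} in the resulting expression keeps both children of every $+$ and one child of every $\vee$.
For $x\geq0$, the value $g(x)$ is the maximum of $A+Bx$ over the selections that contain no leaf of value $-\infty$.
Here $B$ is the number of leaves $z$, and $A$ is the sum of the other leaves.
Cooling does not change this set of selections.
So if the set is empty, then $m$ and all $g(x)$ are $-\infty$.
Otherwise $g(0)$ is the greatest $A$, and $m$ is the greatest $B$.
In the latter case, for $u\geq1$,
\begin{equation}\label{eq:let}
m\cdot u\ \leq\ v\ \leq\ g(0)+m\cdot u.
\end{equation}

\emph{Soundness.}
The triple $T_x$ is sound for $g(x)$.
It contributes to Clause~7 only if $x\leq u$, and then $g(x)\leq v$.
The last triple in Clause~7 contributes only if $e\geq1$ and the number $j=p^*\vee e^*$ is nonnegative.
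Then $u\geq2^e$ and $m\geq2^j$, so $v\geq2^{j+e}$ by~\eqref{eq:let}.

\emph{Completeness.}
If $u\leq1$, then $\tr{C}_\eta$ is at least $T_u$, which is complete for $(v,|T|)$.
Let $u\geq2$.
Then $\tr{C}_\eta$ is at least $T_0\vee T_1$.
We have $v\geq0$ if and only if $g(1)\geq0$, and $v\geq1$ if and only if $g(1)\geq1$.
This settles the first two components.

Let $v\geq2$.
If $m=0$, then $v=g(0)$, and we use $T_0$.
If $m\geq1$, then $j=p^*\vee e^*$ is nonnegative and $m\leq|T|^j$.
Moreover, $e\geq1$ and $u\leq|U|^e$, so $E\geq j+e\geq1$.
We also have $g(0)\leq|T|^E$: trivially if $g(0)\leq1$, and by completeness of $T_0$ otherwise.
Thus, by~\eqref{eq:let} and the binomial formula,
\[v\leq|T|^E+|T|^{E-e}\,|U|^e\leq(|T|+|U|)^E=|C|^E.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduce}]
By induction on $t$, the terms that $\Pp^\#$ and $\Pp^\dag$ assign to $t$ have the same values as $X_0[t]^\#$ and as the third member of $\tr{X_0[t]}_{[\one\mapsto1]}$, respectively.
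Let $C$ be the $\beta$-normal form of $X_0[t]$.
A normal ground term whose free variables are all ground cannot be an application, so $C$ is a circuit.
Its value is $\Pp(t)$.
By Lemma~\ref{lem:beta}, $\Pp^\#(t)$ is the value of $C^\#$, which is $|C|$, and $\Pp^\dag(t)$ is the third component of $\tr{C}_{[\one\mapsto1]}$.
We conclude by Lemma~\ref{lem:circuit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We show by induction on $n$ that the statement holds for all programs of order at most $n$.

Let $n=0$.
The program then describes an MSO-definable term graph of size $O(|t|)$.
Its nodes are pairs consisting of a node of $t$ and a subterm of a rule.
Occurrences of nonterminals and of variables are unary nodes pointing to their definitions, and a $\mathsf{let}$ is a unary node pointing to its body.
This gives $G_\Pp(i)\leq2^{O(i)}$.
Moreover, $G_\Pp$ is the growth function of this one-stage pipeline, for the formula saying that $X$ is the set of leaves $1$ of a selection without $-\infty$.
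By Theorem~\ref{thm:pipelines} it has a computable level, which is $-1$, $0$, or $1$.

Let $n\geq1$.
A program of order $0$ satisfies the second alternative for $n$, so we can assume that Theorem~\ref{thm:reduce} applies.
Write $S$ and $D$ for the growth functions of $\Pp^\#$ and $\Pp^\dag$.
We have $G_\Pp\leq\max(S,1)^D$, and $G_\Pp\geq2^D$ wherever $D\geq1$.
By the induction hypothesis, $S$ and $D$ are bounded by $\exp_n(O(i))$.
Hence $G_\Pp(i)\leq\exp_{n+1}(O(i))$.

Now decide the alternative for $\Pp^\dag$.
If $D(i)\geq\exp_n(i/c)$, then $G_\Pp(i)\geq\exp_{n+1}(i/c)$.
If $D(i)\leq\exp_{n-1}(i^c)$, then
\[\log G_\Pp(i)\leq\exp_{n-1}(i^c)\cdot\exp_{n-1}(O(i))\leq\exp_{n-1}(i^{O(1)}),\]
which is the second alternative for $\Pp$.
\end{proof}

\section{Finer growth rates}

Levels are a coarse scale, and one may hope to refine them to a well-ordered one.
For functions built from $1$ and $x$ by addition, multiplication, and exponentiation this is possible: Ehrenfeucht~\cite{Ehrenfeucht} deduced from Kruskal's theorem that they are well-ordered by eventual domination.
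We show that the analogous statement fails in the simply typed $\lambda$-calculus.

A function is \emph{$\lambda$-definable} if some closed pure term computes it on Church numerals.
The arguments may be numerals at any fixed types, and the result has type $\nu=(\otyp\to\otyp)\to\otyp\to\otyp$.

\begin{theorem}\label{thm:descending}
There is a $\lambda$-definable function $F\colon\Nat^2\to\Nat$ such that, whenever $2\leq L<L'$, the ratio $F(L,N)/F(L',N)$ tends to infinity with $N$.
\end{theorem}

In particular, the numerals that represent $L$ are not well-quasi-ordered by comparing output sizes in all contexts.
So the numerical form of the higher-order Kruskal theorem, which Asada and Kobayashi~\cite{AK18} prove up to order~3, does not extend to all types.

\paragraph{Intuitions.}
We carry names through $L$ rounds.
In each round only $N$ names can be selected, but every name may survive one round without being selected.
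About $NL/(L-1)$ names can then reach the end, and this number decreases with $L$.
Pools of names rebuilt by a fixed number of selections were used by Uezato~\cite{Uezato}.
We add the free round, and a polynomial that rewards distinct names.

\paragraph{Formal definition.}
On the type $\nu$ we have $0$, $1$, $+$, and $\times$.
We use $N$ as an iterator at several types.
This is harmless: by adding dummy arguments, these types become retracts of a single type, and numerals can be transferred along retractions.

Let $M=2N$ and $P=4^M$.
A \emph{name} is a pair $x=(x_1,x_2)$ of numbers with $x_1+x_2=M$, passed as two arguments.
A multiset $X$ of names is represented by the term $\lambda g.\sum_{x\in X}g\,x$.
Thus the empty multiset is $\lambda g.0$, and $U\oplus x=\lambda g.\,U\,g+g\,x$ adds one element to $U$.
For $\ast\in\{+,\times\}$, let
\[\mathsf{all}_\ast=\lambda g.\ \bigl(\lambda h\,x_1\,x_2.\ h\,(x_1+1)\,x_2\ast h\,x_1\,(x_2+1)\bigr)^M\ g\ 0\ 0.\]
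Then $\mathsf{all}_+$ represents a multiset $\Omega$ with $2^M$ elements, in which each of the $M+1$ names occurs, and $\mathsf{all}_\times\,g$ is $\prod_{c\in\Omega}g\,c$.

For names $c$ and $x$, let
\[\kappa(c,x)=(c_1+x_2)(c_2+x_1)=M^2-(c_1-x_1)^2.\]
The first expression shows that $\kappa$ is definable, and $\kappa^P$ is obtained from it by squaring $2M$ times.
We put
\begin{align*}
\mathsf{pick}\,X\,Y\,K&=\lambda U\,V.\ K\,U\,V+X\,\bigl(\lambda x.\,K\,(U\oplus x)\,V\bigr)+Y\,\bigl(\lambda x.\,K\,U\,(V\oplus x)\bigr),\\
\mathsf{round}\,K&=\lambda X\,Y.\ (\mathsf{pick}\,X\,Y)^N\ K\ (\lambda g.0)\ X,\\
\mathsf{score}\,X\,Y&=\mathsf{all}_\times\bigl(\lambda c.\ X\,(\lambda x.\,\kappa(c,x)^P)+Y\,(\lambda x.\,\kappa(c,x)^P)\bigr),\\
F(L,N)&=\mathsf{round}^L\ \mathsf{score}\ \mathsf{all}_+\ (\lambda g.0).
\end{align*}

A \emph{run} starts from $(X_0,Y_0)=(\Omega,\emptyset)$.
In round $j$ it makes $N$ choices, each of which is to do nothing, to select an element of $X_{j-1}$, or to select an element of $Y_{j-1}$.
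The elements selected from $X_{j-1}$ form $X_j$.
The elements selected from $Y_{j-1}$, together with the whole of $X_{j-1}$, form $Y_j$.
Unfolding the definitions, we see that $F(L,N)$ is the sum, over all runs with $L$ rounds, of
\[\prod_{c\in\Omega}\ \sum_{x\in X_L\uplus Y_L}\kappa(c,x)^P.\]

\begin{lemma}\label{lem:tickets}
Let $L\geq2$ and $\theta(L)=\lfloor LN/(L-1)\rfloor$.
In every run, at most $\theta(L)$ different names occur in $X_L\uplus Y_L$.
Conversely, every set of at most $\theta(L)$ names is contained in $X_L\uplus Y_L$ for some run.
\end{lemma}

\begin{proof}
By induction on $j$, a name in $X_j$ has been selected in each of the first $j$ rounds, and a name in $Y_j$ has been selected in at least $j-1$ of them.
There are at most $LN$ selections, which gives the first claim.

For the second claim, take $k\leq\theta(L)$ names.
We have $L(k-N)\leq k$.
So we can assign one round to each name in such a way that every round is assigned to at least $k-N$ names.
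Select each name from $X$ before its round, and from $Y$ after its round.
This needs at most $N$ selections in every round.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descending}]
For a set $Z$ of names, let $w(Z)=\prod_{c\in\Omega}\max_{x\in Z}\kappa(c,x)$, where $w(\emptyset)=0$.
Let $w_k$ be the maximum of $w(Z)$ over $|Z|\leq k$; it is positive for $k\geq1$.
If $k\leq M$, then some name $c$ is missing from an optimal $Z$.
Adding it raises a factor from at most $M^2-1$ to $M^2$, and lowers no factor.
Hence
\[w_{k+1}\geq(1+M^{-2})\,w_k\geq2^{1/M^2}\,w_k.\]

Fix $2\leq L<L'$, and let $N\geq L(L-1)$.
Then $\theta(L')+1\leq\theta(L)\leq M$.
By Lemma~\ref{lem:tickets}, we have $F(L,N)\geq w_{\theta(L)}^P$.

On the other hand, each choice in a run has at most $1+N+2^M\leq2^{M+1}$ options, and $|X_{L'}|+|Y_{L'}|\leq2N=M$.
Lemma~\ref{lem:tickets} therefore gives
\[F(L',N)\leq2^{(M+1)NL'}\cdot M^{2^M}\cdot w_{\theta(L')}^P.\]
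Altogether,
\[\log_2\frac{F(L,N)}{F(L',N)}\ \geq\ \frac{4^M}{M^2}-(M+1)NL'-2^M\log_2M,\]
and the right-hand side tends to infinity.
\end{proof}

\section{Final remarks}

We have shown that the growth of a safe program is a tower of computable height, with a polynomial on top.
We do not determine the degree of this polynomial.

The main open question is whether Theorem~\ref{thm:pipelines} holds for unsafe programs at all levels.
The exponent is not the obstacle, since $\Pp^\dag$ works without safety.
The obstacle is the base.
The program $\Pp^\#$ counts the whole circuit, including parts that are never used together, and this is accurate enough only next to the worst case.
For pipelines we could count just the nodes reached by one policy.
In an unsafe program, a single function argument may hide unboundedly many ground variables, and we do not know how to express such a count at a lower order.

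\end{document}
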